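\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{remark}[mydef]{Remark}
\newtheorem*{questionA}{Question A}
\theoremstyle{plain}
\newtheorem{theorem}[mydef]{Theorem}
\newtheorem{proposition}[mydef]{Proposition}
\newtheorem{lemma}[mydef]{Lemma}
\newtheorem{corollary}[mydef]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{char}

\title[Uniform weak weak approximation in degree two]{Uniform weak weak approximation for degree-two del Pezzo surfaces over global fields}
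\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a del Pezzo surface of degree $2$ with a non-special rational point, over a global field of any characteristic, satisfies weak weak approximation, and we describe the exceptional places. They are the real places, the places of bad reduction, the places of norm below an absolute constant, and the places at which every rational point reduces to a special point. In residue characteristic greater than $7$ there are at most $290$ special points. This strengthens a theorem of Demeio--Streeter--Winter, who treated number fields with an unspecified exceptional set, and partly answers a question of theirs.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The rational points of a del Pezzo surface $X$ over a global field $K$ are expected to be as widely spread among the local points as reciprocity laws permit. Over a number field, a conjecture of Colliot-Th\'el\`ene \cite[Conj.~14.1.2]{CTSk} predicts that $X(K)$ is dense in the Brauer--Manin set. When $X(K)\neq\emptyset$, this implies \emph{weak weak approximation}: the set $X(K)$ is dense in $\prod_{v\notin S}X(K_v)$ for some finite set of places $S$.

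For surfaces of degree at least $4$ with a rational point the conjecture is known, the last case being due to Salberger and Skorobogatov \cite{SS}. In degree $3$, Swinnerton-Dyer \cite{SD} proved weak weak approximation with $S$ equal to the set of real places and places of bad reduction. In degree $2$, Demeio, Streeter and Winter \cite[Thm.~1.1]{DSW} proved weak weak approximation over number fields when $X$ has a rational point which is general in the sense of Definition \ref{def:special} below. Two recent unirationality theorems relax this hypothesis. By Gao \cite{GAO}, any rational point off the ramification curve suffices. By Shramov \cite{SHR}, so does a rational point of the branch quartic which is neither a hyperflex nor fixed by an involution of the quartic.

In degree $2$, the set $S$ comes from spreading out a construction in characteristic zero, and none of these works describes it. This led to the following question \cite[Rem.~1.2]{DSW}.

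\begin{questionA}[Demeio--Streeter--Winter]
In degree $2$, can $S$ be bounded as in Swinnerton-Dyer's theorem?
\end{questionA}

\subsection{Results}
For a del Pezzo surface $X$ of degree $2$ over a field $k$, let $\kappa\colon X\to\P^2$ be the anticanonical morphism, with ramification curve $\cR$ and branch curve $\cB$.

\begin{mydef}\label{def:special}
A point of $X$ is \emph{general} if it lies neither on $\cR$ nor on four exceptional curves. A point $P\in\cR$ is \emph{ordinary} if $\ch k\neq2$, the tangent line to $\cB$ at $\kappa(P)$ is not a bitangent, and no conic, smooth or not, meets $\cB$ at $\kappa(P)$ with multiplicity at least $6$. A point which is neither general nor ordinary is \emph{special}.
\end{mydef}

\begin{theorem}\label{thm:main1}
There is an absolute constant $N$ with the following property. Let $X$ be a del Pezzo surface of degree $2$ over a global field $K$, with a rational point that is not special. Let $S$ consist of the real places of $K$ and the finite places $v$ such that
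\begin{enumerate}[label={\em(\alph*)}]
\item $X$ has bad reduction at $v$; or
\item the residue field $\F_v$ has at most $N$ elements; or
\item $X$ has good reduction at $v$ and every point of $X(K)$ reduces to a special point.
\end{enumerate}
Then $S$ is finite, and the closure of $X(K)$ in $\prod_vX(K_v)$ is
\[
Y_S\times\prod_{v\notin S}X(K_v),
\]
where $Y_S\subset\prod_{v\in S}X(K_v)$ is non-empty, open and closed. In particular, $X$ satisfies weak weak approximation.
\end{theorem}

In characteristic greater than $7$ there are at most $290$ special points (Remark \ref{rem:count}). Thus, at a place of good reduction with such residue characteristic and with $\#\F_v>N$, the rational points either occupy at most $290$ residue discs or are dense in $X(K_v)$. A unirational surface over $K$ has general rational points, so the theorem covers all the cases obtained from \cite{DSW,GAO,SHR}.

\begin{remark}
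Theorem \ref{thm:main1} falls short of a full answer to Question A, which would dispense with (b) and (c). We have not been able to remove either condition, and we have not computed $N$. Nor do we treat surfaces whose only rational points are those excluded in \cite{SHR}.
\end{remark}

The geometric part of the proof also removes the assumption of characteristic zero from \cite[Thm.~1.3]{DSW}. Recall that $X$ is \emph{Hilbert-unirational} if a rational variety dominates it with geometrically integral generic fiber.

\begin{theorem}\label{thm:main2}
A del Pezzo surface of degree $2$ with a general rational point over any field $k$ is Hilbert-unirational. If $k$ is Hilbertian, it has the Hilbert property.
\end{theorem}

In degree $1$, condition (c) disappears.

\begin{corollary}\label{cor}
Let $X'$ be a del Pezzo surface of degree $1$ over a global field $K$, with an exceptional curve defined over $K$. Then $X'(K)$ is dense in $\prod_{v\notin S}X'(K_v)$, where $S$ consists of the real places, the places of bad reduction of $X'$, and the places with $\#\F_v\leq N$.
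\end{corollary}

We follow \cite{DSW} in building covers of $X$ from two geometric procedures, and in proving irreducibility of their fibers by moving a branch curve. An argument with invariant line fields makes these covers separable in every characteristic, and this yields a constant $N$ independent of $X$ and $K$. The two procedures do not suffice, however: they can be trapped in a single residue disc along $\cR$ (Remark \ref{rem:trap}). We therefore introduce a third, based on curves of genus one studied by Salgado and van Luijk \cite{SvL}.

\subsection{Conventions and definitions}
Points and exceptional curves are geometric unless stated otherwise. We write ``Zariski-general'' for ``in a suitable dense open set'', and reserve ``general'' for Definition \ref{def:special}. A del Pezzo surface has \emph{good reduction} at $v$ if it extends to a smooth projective scheme with del Pezzo fibers over the valuation ring of $v$ in $K$. Points are reduced in such a model, and reduction is denoted by a bar. A scheme over a field is \emph{split} if it has a non-empty geometrically integral open subscheme.

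\section{Background}
\subsection{Points over finite fields}
We use the Lang--Weil estimates in the following form.

\begin{lemma}\label{lem:LW}
Let $B$ be a scheme of finite type over $\Z$, and let $W\subset\P^n_B$ be locally closed. There is a constant $N_0$ such that, for all $q>N_0$ and $b\in B(\F_q)$, the fiber $W_b$ has an $\F_q$-point whenever it is split.
\end{lemma}
\begin{proof}
Write $W_b=Z\setminus Z'$, where $Z$ and $Z'$ are defined by equations whose number and degrees are bounded independently of $b$. If $W_b$ is split, then $Z$ has a geometrically irreducible component $Z_0\not\subset Z'$, of dimension $d$ say. B\'ezout's theorem bounds the degree of $Z_0$ and the sum of the degrees of the components of $Z_0\cap Z'$. By \cite[Thm.~1, Lem.~1]{LW}, the set $Z_0\setminus Z'$ has $q^d+O(q^{d-1/2})$ rational points, uniformly in $b$.
\end{proof}

\subsection{Del Pezzo surfaces}
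From now on $X$ is a del Pezzo surface of degree $2$ over a field $k$, and $H=-K_X$. We recall some standard facts; see \cite[\S2.3]{DSW} and \cite[\S2]{STVA}. The surface has an equation
\begin{equation}\label{eq:X}
w^2+q(x,y,z)w=g(x,y,z)
\end{equation}
in $\P(1,1,1,2)$, as does a smooth family of such surfaces over a discrete valuation ring. The double cover $\kappa$ is separable, and $\cR$ is the fixed locus of its involution $\iota$. The geometric Picard group is free of rank $8$. Geometrically $X$ is rational, so it is simply connected \cite[XI, Cor.~1.2]{SGA1} and has no non-zero regular $1$-forms.

For a line $\ell\subset\P^2$, put $E_\ell=\kappa^{-1}(\ell)$. This curve has arithmetic genus one. It is integral unless $\ell$ is one of the $28$ bitangents, in which case it is a sum $L+\iota(L)$ of two distinct exceptional curves. No $E_\ell$ is singular at a point outside $\cR$. At most one is singular at a given point of $\cR$, since the fibers of $\kappa$ have length $2$.

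\begin{lemma}\label{lem:nf1}
Let $P\in X(k)$ lie outside $\cR$. In suitable coordinates, $P=(0:0:1:0)$ and
\[
g=z\,c(x,y)+b(x,y),
\]
with $c$ cubic and $b$ quartic. The form $\gcd(b,c)$ has no repeated root, and its roots correspond to the exceptional curves through $P$. In particular, $P$ is general if and only if $c\neq0$.
\end{lemma}
\begin{proof}
Put $\kappa(P)=(0:0:1)$. Then $x/z$ and $y/z$ are local coordinates at $P$. After subtracting a quadratic form from $w$, we may assume that $w$ vanishes to order at least $3$ at $P$. Then so does $g=w(w+q)$, which gives the equation.

An exceptional curve through $P$ has degree $2$ with respect to $2H$, so $w$ vanishes on it. Its image is therefore defined by a common linear factor of $b$ and $c$. Conversely, a common factor, say $x$, gives the exceptional curve $x=w=0$. If $x^2$ divided both $b$ and $c$, then $X$ would be singular where $x=w=q=0$.
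\end{proof}

It follows that no point of $X$ lies on more than four exceptional curves. Indeed, an exceptional curve $L$ through a point of $\cR$ makes $L+\iota(L)$ singular there, so such a point lies on at most two.

The change of coordinates in Lemma \ref{lem:nf1} also works over a discrete valuation ring when $\overline P\notin\cR$. Hence a point with general reduction is general. A general point over a global field has general reduction at almost all places.

\begin{lemma}\label{lem:nf2}
Let $P\in X(k)$ be ordinary. In suitable coordinates, $\kappa(P)=(0:1:0)$ and $X$ is given on $z=1$ by
\begin{equation}\label{eq:nf2}
w^2=y^3+(\lambda x^2+a)y^2+(b_1x+b_0)y+c_4x^4+c_3x^3+c_2x^2+c_1x+c_0,
\end{equation}
where $\lambda c_4\neq0$ and $(b_1,c_3)\neq(0,0)$.
\end{lemma}
\begin{proof}
Complete the square in $w$. Take $z=0$ as the tangent line to $\cB$, and scale $z$ so that $y^3z$ has coefficient $1$. The coefficient $\lambda$ of $x^2y^2$ is non-zero, as otherwise the conic $z^2=0$ would have contact at least $6$. Adding successively a multiple of $x$ to $y$, a multiple of $z$ to $x$, and a multiple of $z$ to $y$ removes the terms $x^3y$, $xy^2z$ and $x^2yz$. This gives \eqref{eq:nf2}.

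If $c_4=0$, then $z=0$ is a bitangent. If $b_1=c_3=0$, then the right side of \eqref{eq:nf2} has degree at most $2$ in $x$ on the conic $y=-\lambda x^2-a-c_4/\lambda^2$. This conic would then have contact at least $6$ at $\kappa(P)$.
\end{proof}

An ordinary point over a global field has ordinary reduction at almost all places, because the condition on conics is the non-vanishing of a $6\times6$ determinant.

\begin{remark}\label{rem:count}
There are $756$ pairs of exceptional curves meeting exactly once, and a point on four exceptional curves accounts for six of them. So there are at most $126$ such points, in any characteristic. Suppose that $\ch k=0$ or $\ch k>7$. The bitangents touch $\cB$ in at most $56$ points. Conics cut out on $\cB$ a linear series of degree $8$ and dimension $5$, which is classical and has at most $6(8+5\cdot2)=108$ Weierstrass points \cite[\S1]{SV}. Hence $X$ has at most $126+56+108=290$ special points.
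\end{remark}

\section{Three geometric procedures}
Let $E_\ell$ be integral, and let $P$ and $Q$ be smooth points on it, possibly equal. We denote by $P*_\ell Q$ the unique smooth point $R\in E_\ell$ such that
\[
R\sim2\iota(P)-Q,\qquad\text{equivalently}\qquad 2P+Q+R\sim2H|_{E_\ell}.
\]
The group law on the smooth locus of an integral curve of arithmetic genus one exists in families and commutes with base change \cite[II, Prop.~2.7]{DR}. So $P*_\ell Q$ is a morphism in $(\ell,P,Q)$, also for a smooth family \eqref{eq:X} over a Noetherian base. The first two procedures are instances of this operation. By the \emph{domain} of a map built from them, we mean the open set on which each step is defined.

\subsection{Rational curve procedure}
This procedure goes back to Manin and to \cite{STVA}, and its description by the group law is due to Festi and van Luijk \cite{FvL}.

\begin{mydef}
For $P\in X$ and $u\in\P^2\setminus\{\kappa(P)\}$, let $\ell$ be the line through $\kappa(P)$ and $u$. When $E_\ell$ is integral and smooth at $P$, put $\gamma(P,u)=P*_\ell P$. Put $T=\P^2\times\P^2$ and
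\[
\psi_P\colon T\dashrightarrow X,\qquad \psi_P(u,u')=\gamma(\gamma(P,u),u').
\]
\end{mydef}

\begin{lemma}\label{lem:psi}
If $P$ is general, then $\psi_P$ has non-empty domain, is dominant, and has non-zero differential.
\end{lemma}
\begin{proof}
Use the coordinates of Lemma \ref{lem:nf1}. For a Zariski-general line through $\kappa(P)$, with direction $(x:y)$, the divisor of $w$ on $E_\ell$ is $3P+R$, where $R=(xc:yc:-b:0)$. The closed image of $\gamma(P,-)$ is thus the irreducible curve
\[
C_P\colon\quad w=\frac{zc+b}{\gcd(b,c)}=0.
\]
If $P$ lies on $n$ exceptional curves, then $C_P$ has multiplicity $3-n$ at $P$. For $n=3$ it is an exceptional curve. In all cases, $C_P\not\subset\cR$.

A Zariski-general point $P'\in C_P$ therefore lies outside $\cR$ and on at most one exceptional curve. So $C_{P'}$ is defined and singular at $P'$. As a curve has finitely many singular points, the curves $C_{P'}$ sweep out $X$. Finally, the projection from $\kappa(P')$ takes the same value at $u'$ and at $\kappa(\gamma(P',u'))$. Hence the differential of $\psi_P$ in $u'$ is non-zero.
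\end{proof}

\subsection{Point procedure}
The next map was introduced in \cite[\S3.2]{DSW}.

\begin{mydef}
Suppose that $\kappa(P)\neq\kappa(Q)$, and let $\ell$ be the line through these points. When $E_\ell$ is integral and smooth at $P$ and $Q$, put
\[
\phi(P,Q)=\phi_P(Q)=P*_\ell Q.
\]
Let $U\subset X\times X$ be the open set of such pairs for which also $\kappa(\phi(P,Q))\neq\kappa(P)$. We take $U$ as the domain of $\phi$.
\end{mydef}

The defining relation is symmetric in $Q$ and $R$. Hence $(P,Q)\mapsto(P,\phi(P,Q))$ is an involution of $U$.

\begin{lemma}\label{lem:dom}
For every $Q\in X$, we have $(P,Q)\in U$ for Zariski-general $P$, and $\phi(-,Q)$ is dominant.
\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed. Almost all members $E_\ell$ of the pencil through $Q$ are integral and smooth at $Q$. We claim that, for $n=2,3$, multiplication by $n$ on $\Pic^0E_\ell$ has finite kernel for almost all of them.

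If not, then $n$ kills $\Pic^0E_\ell$ for infinitely many $\ell$. Let $D\in\Pic X$ satisfy $D\cdot H=0$. By semicontinuity, $nD$ is trivial on the generic member of the pencil. It is therefore equivalent to a combination of components of members. The classes of these components lie in the span of $H$ and the exceptional curves through $Q$, which has rank at most $5$. Since $H^\perp$ has rank $7$, the claim follows.

The case $n=2$ shows that $P\mapsto P*_\ell Q$ has dense image in almost every $E_\ell$. The equality $P*_\ell Q=P$ means that $3P+Q\sim2H|_{E_\ell}$, so by the case $n=3$ it holds for finitely many $P\in E_\ell$. The equality $P*_\ell Q=\iota(P)$ means that $Q=\iota(P)$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:bertini}
Let $k$ be algebraically closed.
\begin{enumerate}[label={\em(\roman*)}]
\item Let $D\subset X$ be an irreducible curve. For Zariski-general $P$, the transform of $D$ under $\phi_P$ is a curve through $P$.
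\item Let $\mathcal F$ be a rational field of tangent lines on $X$. For Zariski-general $P$, the map $\phi_P$ does not preserve $\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P$ lie neither on $\cR$ nor on an exceptional curve, and let $X_P$ be the blowup of $X$ at $P$, with exceptional curve $e$. Then $\phi_P$ is the Bertini involution of $X_P$, and
\begin{equation}\label{eq:bertini}
\phi_P^*D=2(D\cdot H)(H-e)-D\qquad\text{for }D\in\Pic X\subset\Pic X_P.
\end{equation}
Here is the reason, valid in any characteristic. Blowing up $\iota(P)$ as well gives a fibration with integral fibers $E_\ell$ and a zero section over $\iota(P)$. The map $\phi_P$ is the inversion of this Weierstrass fibration, so it is an automorphism and descends to $X_P$. The class $D+\phi_P^*D$ is a combination of the zero section and the fiber, so on $X_P$ it is a multiple of $H-e$. Intersecting with $H-e$ gives \eqref{eq:bertini}.

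(i) If $P\notin D$, then $\phi_P^*D\cdot e=2D\cdot H>0$. So the irreducible curve $\phi_P^*D$ is different from $e$ and meets it.

(ii) Let $\mathcal N\subset\Omega^1_X$ be the saturated subsheaf of forms vanishing on $\mathcal F$. It is invertible, and it is a subbundle outside a finite set. Take $P$ outside this set. A $1$-form which is non-zero at $P$ pulls back to a section of $\Omega^1_{X_P}$ which does not vanish identically along $e$. Hence the pullback of $\mathcal N$ is saturated in $\Omega^1_{X_P}$.

If $\phi_P$ preserves $\mathcal F$, the class $D$ of $\mathcal N$ therefore satisfies $\phi_P^*D=D$. Comparing coefficients of $e$ in \eqref{eq:bertini} gives $D\cdot H=0$, and then $D=0$. Thus $X$ has a non-zero regular $1$-form, which is a contradiction.
\end{proof}

\subsection{Leaving the ramification curve}
In this subsection $\cO$ is a discrete valuation ring with maximal ideal $\mathfrak m$ and residue field $k$ of characteristic different from $2$. Let $\cX$ be a smooth family of del Pezzo surfaces of degree $2$ over $\cO$.

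\begin{remark}\label{rem:trap}
Let $\overline P$ be a $k$-point of the ramification curve at which an anticanonical curve has a node with branches not defined over $k$. If $P,Q\in\cX(\cO)$ reduce to $\overline P$, then so does $R=P*_\ell Q$, for any rational line $\ell$ for which it is defined.

To see this, write $E_\ell$ as $w^2=g(s)$, with $\overline P$ above $s=0$. Let $\mu w-r(s)$ be a primitive section of $2H$ with divisor $2P+Q+R$. The reduction of its norm $r^2-\mu^2g$ is divisible by $s^3$. But $\overline g$ is not a square modulo $s^3$, so $\overline\mu=0$. Then $\overline r$ is a non-zero multiple of $s^2$, and all four zeros of the norm reduce to $s=0$.

So the first two procedures never leave this residue disc, however large $k$ is.
\end{remark}

\begin{proposition}\label{prop:escape}
There is an absolute constant $N_1$ such that, if $\#k>N_1$ and $\cX(\cO)$ contains a point $P$ with ordinary reduction, then it contains a point with general reduction.
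\end{proposition}

The curve $F_2=0$ in the proof is the curve of sections with contact of order five of Salgado and van Luijk \cite{SvL}, for the blowup of $X$ at $P$. They too consider contact at a point of a nodal fiber, and related substitutions appear in work of Ulas \cite{ULA}. Shramov \cite{SHR} uses a different family of curves of genus one, which requires $P$ itself to lie on $\cR$.

\begin{proof}
We construct a rational curve with non-constant reduction.

\smallskip
\emph{Step 1: a Weierstrass model.}
Lift the coordinates of Lemma \ref{lem:nf2} to $\cO$ so that $\kappa(P)=(0:1:0)$. Then $\cX$ has an equation
\[
w^2=f=\eps^2y^4+f_1y^3+f_2y^2+f_3y+f_4,
\]
where $\eps\in\mathfrak m$, each $f_i$ is a form of degree $i$ in $x,z$, and $\overline f_1=z$.

Let $\tau$ be an indeterminate, and let $A$ be the localization of $\cO[\tau]$ at $\mathfrak m\cO[\tau]$. This is a discrete valuation ring with residue field $k(\tau)$. Take $f_1-2\eps\tau x$ as the new coordinate $z$. This change is invertible over $\cO[\tau]$ and trivial modulo $\mathfrak m$. Setting $z=1$, we have
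\[
f_1=1+2\eps\tau x,\qquad \overline f_2=\lambda x^2+a,\qquad \overline f_3=b_1x+b_0,\qquad \overline f_4=\sum_{i=0}^4c_ix^i.
\]
Define
\begin{gather*}
\Phi(x,Y)=Y^3+f_2Y^2+(f_1f_3-4\eps^2f_4)Y+f_1^2f_4+\eps^2f_3^2-4\eps^2f_2f_4,\\
\Delta=f_1^2-4\eps^2(Y+f_2),\qquad \Lambda=f_1Y+2\eps^2f_3.
\end{gather*}
Expanding gives the identities
\begin{align}
(2\eps^2y^2+f_1y-Y)^2-4\eps^2f&=\Delta y^2-2\Lambda y+Y^2-4\eps^2f_4,\label{eq:I}\\
\Lambda^2-\Delta(Y^2-4\eps^2f_4)&=4\eps^2\Phi.\label{eq:II}
\end{align}
Hence a solution of $W^2=\Phi(x,Y)$ with $\Delta\neq0$ gives a solution of $w^2=f$ by
\begin{equation}\label{eq:back}
y=\frac{\Lambda+2\eps W}{\Delta},\qquad
w=\eps y^2+\frac{f_1W+\eps f_1f_3+2\eps Y(Y+f_2)}{\Delta}.
\end{equation}
Indeed, this $y$ is a root of the right side of \eqref{eq:I}, and $2\eps w=2\eps^2y^2+f_1y-Y$. This settles the case $\eps\neq0$. For $\eps=0$ the formulas read $y=Y/f_1$ and $w=W/f_1$, and the claim is clear.

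If $x,Y,W\in A$, then $\overline\Delta=1$. So $y,w\in A$, with $\overline y=\overline Y$ and $\overline w=\overline W$.

\smallskip
\emph{Step 2: a curve of sections.}
Let $\xi,\delta$ be indeterminates, and put
\[
Y=\tau^2(x+\xi)^2+\delta-f_2=\alpha x^2+Y_1x+Y_0.
\]
Let $f_{33}$ be the coefficient of $x^3$ in $f_3$, and put $\omega=\tau\alpha+\eps f_{33}$. As $\overline\alpha=\tau^2-\lambda$, the element $\omega$ is a unit of $A$.

Suppose first that $\eps\neq0$. At $(\xi,\delta)=(1/(2\eps\tau),0)$ we have $\Delta=0$. By \eqref{eq:II}, the polynomial $\Phi(x,Y)$ is then the square of the cubic $\Lambda/(2\eps)$, whose leading coefficient is $\omega$. The coefficient of $x^6$ in $\Phi(x,Y)$ does not depend on $\xi,\delta$, so it is always $\omega^2$. There is thus a unique cubic $W=\omega x^3+\cdots$ over $A[\xi,\delta]$ such that
\begin{equation}\label{eq:F}
W^2-\Phi(x,Y)=F_2x^2+F_1x+F_0,\qquad F_i\in A[\xi,\delta].
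\end{equation}
Give $x,\xi,\delta$ the weights $1,1,2$. Then $\Phi(x,Y)$ has weighted degree at most $6$, and $W$ at most $3$. So $F_2$ has weighted degree at most $4$, and
\[
G(h,d)=h^4F_2(1/h,d/h^2)
\]
is an $A$-linear combination of monomials $h^id^j$ with $i+2j\leq4$. Put $h_0=2\eps\tau$. The square found above gives
\[
G(h_0,0)=0.
\]
This equality and the formula for the coefficient of $x^6$ are identities in $\eps$, $\tau$ and the coefficients of $f_2,f_3,f_4$, in which only $2$ and $\omega$ are inverted. They therefore hold for $\eps=0$ too.

\smallskip
\emph{Step 3: reduction of this curve.}
In this step we work over $k(\tau)$ and omit the bars. Thus $\alpha=\tau^2-\lambda$, $Y_1=2\tau^2\xi$ and $Y_0=\tau^2\xi^2+\delta-a$. With $l=\tau(x+\xi)$, we have
\[
\Phi(x,Y)=(l^2+\delta)Y^2+f_3Y+f_4.
\]
We look for $W$ in the form $lY+\rho$, where $\rho=\rho_1x+\rho_0$. Then
\[
W^2-\Phi=YM+\rho^2-f_4,\qquad M=2l\rho-\delta Y-f_3=M_2x^2+M_1x+M_0.
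\]
This has degree at most $2$ exactly when
\begin{equation}\label{eq:M}
\alpha M_2=c_4,\qquad \alpha M_1+Y_1M_2=c_3.
\end{equation}
These conditions are met by taking
\begin{equation}\label{eq:rho}
2\tau\rho_1=M_2+\alpha\delta,\qquad 2\tau\rho_0=M_1+\delta Y_1+b_1-2\tau\xi\rho_1.
\end{equation}
By the uniqueness of $W$, we obtain
\begin{equation}\label{eq:Fi}
\begin{aligned}
F_2&=\alpha M_0+Y_1M_1+Y_0M_2+\rho_1^2-c_2,\\
F_1&=Y_1M_0+Y_0M_1+2\rho_0\rho_1-c_1,\\
F_0&=Y_0M_0+\rho_0^2-c_0.
\end{aligned}
\end{equation}
Evaluating $M$ at $x=-\xi$ gives
\[
M_0=\xi M_1-\xi^2M_2-\delta(\delta-\lambda\xi^2-a)+b_1\xi-b_0.
\]
Substituting this, \eqref{eq:M} and \eqref{eq:rho} into $F_2$, we find
\begin{equation}\label{eq:F2}
F_2=\alpha\lambda(\delta-\delta_0)\xi^2+n\xi+m(\delta),
\end{equation}
where
\begin{gather*}
\delta_0=\frac{c_4(\alpha^2+\tau^2\alpha+4\tau^4)}{\lambda\alpha^3},\qquad
n=\alpha b_1+\frac{(\alpha+2\tau^2)c_3}{\alpha},\\
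m(\delta)=\frac{(\alpha\delta+c_4/\alpha)^2}{4\tau^2}+\frac{c_4(\delta-a)}{\alpha}-c_2-\alpha(\delta^2-a\delta+b_0).
\end{gather*}
We have $n\neq0$. Indeed, $n$ has a pole at $\alpha=0$ if $c_3\neq0$, and otherwise $n=\alpha b_1$ with $b_1\neq0$.

\smallskip
\emph{Step 4: the osculating parabola.}
By \eqref{eq:F2},
\[
\overline G=\overline\alpha\lambda(d-\delta_0h^2)+nh^3+h^4m(d/h^2).
\]
So $\partial G/\partial d$ is a unit at $(h_0,0)$. There is therefore a unique $p\in A[h]$ of degree at most $2$ such that $p(h_0)=0$ and $(h-h_0)^3$ divides $G(h,p(h))$. The same uniqueness over $k(\tau)$ shows that $\overline p=\delta_0h^2$. As $G(h,p(h))$ has degree at most $4$, we may write
\[
G(h,p(h))=(h-h_0)^3(u_0+u_1h),\qquad \overline u_0=n,\quad\overline u_1=m(\delta_0).
\]
With the polynomial $p^*(\xi)=\xi^2p(1/\xi)$, this says that
\[
F_2(\xi,p^*(\xi))=(1-h_0\xi)^3(u_0\xi+u_1).
\]
From now on take $\xi=-u_1/u_0$ and $\delta=p^*(\xi)$. Then $\xi,\delta\in A$ and $F_2=0$, and
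\[
\overline\xi=-m(\delta_0)/n,\qquad\overline\delta=\delta_0.
\]

\smallskip
\emph{Step 5: the remaining intersection point.}
We compute the orders of the reductions at a root of $\tau^2-\lambda$, again omitting the bars. There $\alpha$ has order $1$ and $\tau$ has order $0$. Since $\lambda c_4\neq0$, the order of $\delta_0$ is $-3$. In $m(\delta_0)$, the term $\alpha\delta_0^2$ has order $-5$, and all other terms have order at least $-4$. As $n$ has order at least $-1$, the order of $\xi$ is $-s$ for some $s\geq4$.

Using \eqref{eq:M}, then \eqref{eq:rho}, then the equation $F_2=0$ in \eqref{eq:Fi}, we obtain the following orders:
\[
\begin{array}{c|c|c|c|c|c|c}
Y_1&Y_0&M_2&M_1&\rho_1&\rho_0&M_0\\ \hline
-s&-2s&-1&-s-2&-2&-s-3&-2s-3
\end{array}
\]
In the expressions \eqref{eq:Fi} for $F_1$ and $F_0$, the first term thus has strictly smallest order. So $F_1$ has order $-3s-3$ and $F_0$ has order $-4s-3$.

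In particular, $F_1$ is a unit of $A$, and $x=-F_0/F_1\in A$ has non-constant reduction. By \eqref{eq:F} and \eqref{eq:back}, it extends to a solution $(x,y,w)\in A^3$ of $w^2=f$. We have $\overline w\neq0$, because a smooth plane quartic is not rational.

\smallskip
\emph{Step 6: specialization.}
The elements $x,y,w$ were obtained from polynomials in $\cO[\tau]$ of degree at most $4$ by an absolutely bounded number of ring operations and inversions of units of $A$. They are therefore quotients of polynomials in $\cO[\tau]$ of absolutely bounded degree, whose denominators have non-zero reduction.

Discard the elements of $k$ at which one of these denominators vanishes, at which $\overline w$ vanishes, or at which $(\overline x,\overline y,\overline w)$ is one of the at most $126$ points on four exceptional curves. Since $\overline x$ is non-constant and $\overline w\neq0$, the number of discarded elements is at most an absolute constant $N_1$. Specializing $\tau$ to a lift of any other element gives the required point.
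\end{proof}

\section{Proof of main results}
Let $X$ be a del Pezzo surface of degree $2$ over a field $k$. Fix a general point $P_0\in X(k)$, and write $\psi=\psi_{P_0}$.

\begin{mydef}
For $Q\in X(k)$, put $g_0^Q=Q$, and define $g_m^Q\colon T^m\dashrightarrow X$ by
\[
g_m^Q(t_1,\dots,t_m)=\phi\bigl(\psi(t_m),\,g_{m-1}^Q(t_1,\dots,t_{m-1})\bigr).
\]
Let $V_m^Q\subset T^m$ be its domain.
\end{mydef}

By Lemmas \ref{lem:psi} and \ref{lem:dom}, the set $V_m^Q$ is non-empty and $g_m^Q$ is dominant for all $m\geq1$. No condition on $Q$ is needed.

\subsection{Hilbert-unirationality}

\begin{proposition}\label{prop:regular}
For every $Q\in X(k)$, the generic fiber of $g_5^Q$ is geometrically integral.
\end{proposition}
\begin{proof}
We may assume that $k$ is algebraically closed. Write $g_m=g_m^Q$.

We first show that $g_4$ is separable. For Zariski-general $\mathbf t\in T^m$, let $I_m(\mathbf t)$ be the image of the differential of $g_m$ at $\mathbf t$. For Zariski-general $(t,M)\in T\times X$, take the image of the partial differential in $t$ of $\phi(\psi(t),M)$, and let $J(t,M)$ be its preimage under $d\phi_{\psi(t)}$ in the tangent space at $M$. By the chain rule,
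\begin{equation}\label{eq:chain}
I_{m+1}(\mathbf t,t)=d\phi_{\psi(t)}\bigl(I_m(\mathbf t)+J(t,g_m(\mathbf t))\bigr)\qquad(m\geq1).
\end{equation}

The space $J(t,M)$ is non-zero. Indeed, $\kappa\circ\psi$ has non-zero differential, by Lemma \ref{lem:psi} and the separability of $\kappa$. This remains true after composing with the projection from the Zariski-general point $\kappa(M)$. That projection takes the same value at $\kappa(\psi(t))$ and at $\kappa(\phi(\psi(t),M))$.

Thus $1\leq\dim I_2\leq\dim I_3\leq\dim I_4$. Suppose that $\dim I_4=1$. Then \eqref{eq:chain} gives $I_m(\mathbf t)=J(t,g_m(\mathbf t))$ for $m=2,3$. Fix a Zariski-general $t_0\in T$, and put $\mathcal F(M)=J(t_0,M)$. This is a rational field of tangent lines, and
\[
I_m(\mathbf t)=\mathcal F(g_m(\mathbf t))\qquad(m=2,3).
\]
Since $\psi$ and $g_2$ are dominant, \eqref{eq:chain} with $m=2$ now shows that $\phi_P$ preserves $\mathcal F$ for Zariski-general $P$. This contradicts Lemma \ref{lem:bertini}(ii). So $g_4$ is separable, and by \eqref{eq:chain} so is $g_5$.

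For $m=4,5$, let $X_m\to X$ be the normalization of $X$ in the algebraic closure of $k(X)$ in $k(T^m)$. These are finite separable covers. It remains to prove that $X_5=X$, for which we argue as in \cite[\S4.2]{DSW}.

Suppose that $X_5\neq X$. As $X$ is simply connected, purity of the branch locus \cite[X, Thm.~3.1]{SGA1} shows that $X_5\to X$ is branched over some irreducible curve $D$. Take $t\in T$ Zariski-general, and put $P=\psi(t)$. The map $g_5(-,t)=\phi_P\circ g_4$ factors through $X_5$. Hence the pullback of $X_5\to X$ by the birational involution $\phi_P$ is, at the level of function fields, a subcover of $X_4\to X$.

By Lemma \ref{lem:bertini}(i), the transform of $D$ is a curve through $P$, and $X_4\to X$ must be branched over it. But the Zariski-general point $P$ does not lie on the fixed branch curve of $X_4\to X$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
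The variety $V_5^{P_0}$ is rational, so the first assertion is Proposition \ref{prop:regular}. The second follows from the first by \cite[\S2.1]{DSW}.
\end{proof}

\subsection{Split fibers}
Write $h_Q=g_{10}^Q\colon V_{10}^Q\to X$.

\begin{proposition}\label{prop:split}
Let $Q,R\in X(k)$, and let $W_{Q,R}$ be the open subscheme of $h_Q^{-1}(R)$ along which $h_Q$ is smooth. Then $W_{Q,R}$ is split. If $k$ is infinite, then $W_{Q,Q}(k)\neq\emptyset$.
\end{proposition}
\begin{proof}
Since $(P,M)\mapsto(P,\phi(P,M))$ is an involution of $U$, the last five steps in the definition of $h_Q$ can be reversed. Thus
\[
\bigl((t_1,\dots,t_5),(t_1',\dots,t_5')\bigr)\longmapsto(t_1,\dots,t_5,t_5',\dots,t_1')
\]
identifies $V_5^Q\times_XV_5^R$ with $h_Q^{-1}(R)$. For fixed $t_i'$, those five steps are local isomorphisms. So $h_Q$ is smooth at such a point whenever $g_5^Q$ is smooth at $(t_1,\dots,t_5)$.

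By Proposition \ref{prop:regular} and \cite[Thm.~9.7.7]{EGA}, there is a dense open $X^\circ\subset X$ over which the smooth loci of $g_5^Q$ and $g_5^R$ have non-empty geometrically integral fibers. Their fiber product over $X^\circ$ is smooth over $X^\circ$ with geometrically integral fibers. It is therefore a non-empty geometrically integral open subscheme of $W_{Q,R}$.

If $k$ is infinite, choose $\mathbf t\in V_5^Q(k)$ at which $g_5^Q$ is smooth. The pair $(\mathbf t,\mathbf t)$ gives a $k$-point of $W_{Q,Q}$.
\end{proof}

\begin{corollary}\label{cor:local}
There is an absolute constant $N_2$ with the following property. Let $X$ be defined over a global field $K$, and let $v$ be a place of good reduction with $\#\F_v>N_2$ at which $P_0$ has general reduction. Then $h_Q\colon V_{10}^Q(K_v)\to X(K_v)$ is surjective for every $Q\in X(K_v)$.
\end{corollary}
\begin{proof}
Let $B$ be the scheme of finite type over $\Z$ parametrizing smooth surfaces \eqref{eq:X} with three points $P_0,Q,R$. The first two procedures are defined in families. Hence the schemes $W_{Q,R}$ are fibers of a single locally closed subscheme of $T^{10}\times B$. Let $N_2$ be the constant that Lemma \ref{lem:LW} attaches to it.

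Let $\cX$ be the smooth model of $X$ over the ring of integers $\cO_v$ of $K_v$. Points $Q,R\in X(K_v)$ extend to $\cO_v$-points. The map $h_Q$ extends to a morphism $\mathcal V\to\cX$, where $\mathcal V\subset T^{10}_{\cO_v}$ is open, and on special fibers this morphism is $h_{\overline Q}$.

By Proposition \ref{prop:split} and the choice of $N_2$, there is a point $\overline{\mathbf t}\in W_{\overline Q,\overline R}(\F_v)$. As $\mathcal V$ and $\cX$ are smooth over $\cO_v$, the morphism $\mathcal V\to\cX$ is smooth at $\overline{\mathbf t}$. By Hensel's lemma, $\overline{\mathbf t}$ lifts to an $\cO_v$-point of the fiber over $R$.
\end{proof}

\subsection{Proof of the main theorem}
We use the last assertion of Proposition \ref{prop:split} to move one local coordinate while keeping the others fixed. The device of cancelling an involution against itself in order to return to a given point is also used by Zhang \cite{ZHA}.

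\begin{proof}[Proof of Theorem \ref{thm:main1}]
Put $N=\max(N_1,N_2)$. The given rational point has non-special reduction at almost all places, so $S$ is finite.

Let $v\notin S$ be a finite place. Some rational point has general or ordinary reduction at $v$. Applying Proposition \ref{prop:escape} to the valuation ring of $v$ in $K$ if necessary, we find a point $P_v\in X(K)$ with general reduction at $v$. In particular, $X(K)$ contains general points.

Let $Y$ be the closure of $X(K)$ in $\prod_vX(K_v)$. Form the maps $h_Q$ using any general point $P_0\in X(K)$. Let $(Q_u)_u\in Y$, and let $v$ be any place. We claim that replacing $Q_v$ by any point of $h_{Q_v}(V_{10}^{Q_v}(K_v))$ gives another element of $Y$.

Indeed, let $\mathbf t_v\in V_{10}^{Q_v}(K_v)$. For $u\neq v$, Proposition \ref{prop:split} gives $\mathbf t_u\in V_{10}^{Q_u}(K_u)$ with $h_{Q_u}(\mathbf t_u)=Q_u$. The map $(Q,\mathbf t)\mapsto h_Q(\mathbf t)$ is a $K$-morphism on an open subset of $X\times T^{10}$ which contains every $(Q_u,\mathbf t_u)$. At any finite set of places, we may approximate $(Q_u)_u$ by a point of $X(K)$. We may also approximate $(\mathbf t_u)_u$ by a point of $T^{10}(K)$, by weak approximation for projective space. The claim follows by continuity.

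For finite $v\notin S$, take $P_0=P_v$. By Corollary \ref{cor:local} and the claim, the $v$-coordinate of any element of $Y$ may be changed arbitrarily. The same holds for complex $v$, since the fibers of $h_{Q_v}$ are non-empty by Proposition \ref{prop:split}. As $Y$ is closed, it follows that
\[
Y=Y_S\times\prod_{v\notin S}X(K_v),
\]
where $Y_S$ is the projection of $Y$. This projection is compact and non-empty.

Finally, let $v\in S$. The map $h_{Q_v}$ is smooth at a $K_v$-point above $Q_v$, so its image contains a neighbourhood of $Q_v$ in $X(K_v)$. Applying the claim to each $v\in S$ in turn shows that $Y_S$ is open.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Contract the given curve to a rational point $P_0$ on a del Pezzo surface $X$ of degree $2$. Since the blowup at $P_0$ is a del Pezzo surface, $P_0$ lies neither on $\cR$ nor on an exceptional curve.

Let $v$ be a place of good reduction of $X'$. In the smooth model, the given curve specializes to a divisor of anticanonical degree $1$ and self-intersection $-1$, that is, to an exceptional curve. The contraction therefore extends to the model. So $X$ has good reduction at $v$, and the argument above shows that the reduction of $P_0$ is general.

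By Theorem \ref{thm:main1}, the set $X(K)$ is dense in $\prod_{v\notin S}X(K_v)$. For fixed $S$, this property is a birational invariant of smooth varieties, so it holds for $X'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CTSk} J.-L. Colliot-Th\'el\`ene, A. Skorobogatov, \emph{The Brauer--Grothendieck group.} Springer, Cham, 2021.

\bibitem{DR} P. Deligne, M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques.} Lecture Notes in Math. 349, Springer, 1973, 143--316.

\bibitem{DSW} J. Demeio, S. Streeter, R. Winter, \emph{Weak weak approximation and the Hilbert property for degree-two del Pezzo surfaces.} arXiv:2303.09299.

\bibitem{FvL} D. Festi, R. van Luijk, \emph{Unirationality of del Pezzo surfaces of degree 2 over finite fields (extended version).} arXiv:1408.0269.

\bibitem{GAO} R. Gao, \emph{Generalized Iskovskikh surfaces and unirationality of del Pezzo surfaces of degree 2.} arXiv:2610.39284.

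\bibitem{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie.} Publ. Math. IH\'ES 28 (1966).

\bibitem{SGA1} A. Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1).} Lecture Notes in Math. 224, Springer, 1971.

\bibitem{LW} S. Lang, A. Weil, \emph{Number of points of varieties in finite fields.} Amer. J. Math. 76 (1954), 819--827.

\bibitem{SS} P. Salberger, A. Skorobogatov, \emph{Weak approximation for surfaces defined by two quadratic forms.} Duke Math. J. 63 (1991), 517--536.

\bibitem{STVA} C. Salgado, D. Testa, A. V\'arilly-Alvarado, \emph{On the unirationality of del Pezzo surfaces of degree 2.} J. Lond. Math. Soc. (2) 90 (2014), 121--139.

\bibitem{SvL} C. Salgado, R. van Luijk, \emph{Density of rational points on del Pezzo surfaces of degree one.} Adv. Math. 261 (2014), 154--199.

\bibitem{SHR} C. Shramov, \emph{Unirationality of del Pezzo surfaces of degree 2 from ramification points.} arXiv:2612.27100.

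\bibitem{SV} K.-O. St\"ohr, J. F. Voloch, \emph{Weierstrass points and curves over finite fields.} Proc. London Math. Soc. (3) 52 (1986), 1--19.

\bibitem{SD} P. Swinnerton-Dyer, \emph{Weak approximation and $R$-equivalence on cubic surfaces.} Progr. Math. 199, Birkh\"auser, 2001, 357--404.

\bibitem{ULA} M. Ulas, \emph{Rational points on certain elliptic surfaces.} arXiv:0705.2955.

\bibitem{ZHA} C. Zhang, \emph{Arithmetic purity of strong approximation for certain del Pezzo varieties.} arXiv:2612.19883.

\end{thebibliography}
\end{document}
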